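\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Scalar-Flat K\"ahler Metrics on Ruled Surfaces:\\ The Exact Number of Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Motivation}

Scalar-flat K\"ahler surfaces are anti-self-dual and minimize the $L^2$-norm of the curvature, so one would like to know which compact complex surfaces carry such metrics. An obvious requirement is a K\"ahler class of total scalar curvature zero. LeBrun and Singer \cite{LS} proved that if $M$ has such a class and $\pi_1(M)$ is not virtually Abelian, then $M$ acquires a scalar-flat K\"ahler metric once enough points are blown up. Their hypotheses make $M$ a ruled surface of genus $g\geq2$, with arbitrarily complicated singular fibers. Their theorem does not say how many points are needed, or which blow-ups succeed.

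Kim, LeBrun and Pontecorvo \cite{KLP} removed the restriction on the genus. Rollin and Singer \cite{RS} obtained economical examples from stable parabolic bundles, and Rollin \cite{Ro} proved a converse for the special blow-ups and nearly degenerate classes occurring in that construction. Sj\"ostr\"om Dyrefelt \cite{SD} has recently produced K\"ahler metrics of constant scalar curvature on blow-ups of any projective surface. None of these results gives the threshold in the theorem of LeBrun and Singer.

We determine it here for every ruled surface of genus $g\geq2$, and decide which blow-ups carry scalar-flat K\"ahler metrics. The threshold turns out to be the infimum of the normalized total scalar curvature over K\"ahler metrics of \emph{positive} scalar curvature. The classes of such metrics, and their passage to minimal models, have been studied by Sha \cite{Sha}.

\subsection{Outline}

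Let $S$ be a section of a ruled surface $M\to\Sigma$. To each fiber $\Phi$ we shall attach a number $W(\Phi,S)\geq0$, which depends only on the weighted dual graph of $\Phi$ and the vertex met by $S$. If $\Phi$ is reduced, $W$ is the greatest distance from that vertex to a vertex of the graph. In particular $W=0$ for smooth fibers. Put
\[ \mu(S)=S^2+\sum_\Phi W(\Phi,S),\qquad \mu(M)=\min_S\mu(S). \]

\noindent{\bf Main Theorem}~~{\em Let $M\to\Sigma$ be a ruled surface of genus $g\geq2$, with fiber class $F$ and signature $\tau$.
\begin{description}
\item{\rm(i)} If $M$ is not minimal, it admits a scalar-flat K\"ahler metric iff $\mu(M)>0$.
\item{\rm(ii)} Let $m\geq1$, and $m\geq2$ if $M=\Sigma\times\CP_1$. If $m>-\mu(M)$, the blow-up of $M$ at $m$ general points admits a scalar-flat K\"ahler metric. If $m\leq-\mu(M)$, no $m$-fold blow-up does, even if infinitely near points are allowed.
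\item{\rm(iii)} $\max(0,-\mu(M))$ is the infimum of $(c_1\cdot[\omega])/(F\cdot[\omega])$ over K\"ahler metrics $\omega$ of positive scalar curvature on $M$.
\item{\rm(iv)} If $M$ has a K\"ahler metric of total scalar curvature zero, any $m\geq 2g-2+|\tau|/2$ general points suffice, and the coefficient $1/2$ is optimal. If the fibers are also reduced, $2g-2$ points suffice, and this is optimal for every $g$.
\end{description}}

\noindent The minimal surfaces omitted from (i) are covered by Burns and de Bartolomeis \cite{BdB}: the condition is polystability of the underlying vector bundle.

\begin{description}
\item{\S\ref{paths}} We express K-stability as an inequality for convex paths of divisors.
\item{\S\ref{fibers}} We split this inequality into contributions of the fibers, define $W$, and show that a blow-up raises $\mu$ by at most $1$.
\item{\S\ref{classes}--\ref{classif}} We characterize the scalar-flat surfaces.
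\item{\S\ref{psc}--\ref{count}} We identify $\mu$ by means of the K\"ahler--Ricci flow, and count points.
\end{description}

\subsection{Notation and Conventions}\label{not}

All ruled surfaces have genus $g\geq2$. We write $K$ for the canonical class and $K'=K-(2g-2)F$. A curve is \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise. A class $\beta\in H^2(M,\mathbb R)$ is \emph{normalized} if $\beta\cdot F=1$ and $\beta$ is positive on vertical curves. We always put $\gamma=-K\cdot\beta$. A normalized class is determined by $\gamma$ and its areas on fiber components, and these can be prescribed independently. The letter $\delta$ denotes positive constants, which may change from line to line.

Write $M$ as a blow-up of a minimal model, with total exceptional classes $E_j$. For any class $Q$, with $a=Q\cdot F$ and $a_j=Q\cdot E_j$, direct calculation gives
\begin{equation}\label{quad} Q^2+a\,K'\cdot Q=\sum_j a_j(a-a_j). \end{equation}
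The right side is non-negative if $Q$ is non-negative on vertical curves.

Fix a section $S$. In a fiber $\Phi=\sum b_CC$, the component $C_0$ meeting $S$ is the \emph{root}. Contracting all non-root components gives a minimal model $M_S$, whence
\begin{equation}\label{K} K=-2S+(2g-2+S^2)F+\sum_\Phi\Delta_\Phi,\qquad \Delta_\Phi=\sum_{C\neq C_0}k_CC . \end{equation}
Induction on the blow-ups gives $k_C\geq b_C$, so that $\Delta_\Phi+C_0\geq\Phi$. For normalized $\beta$, put $c_\Phi=\Delta_\Phi\cdot\beta$. Then
\begin{equation}\label{area} 2\beta\cdot S=\gamma+2g-2+S^2+\sum_\Phi c_\Phi . \end{equation}
With $k_{C_0}=0$, define
\[ d(\Phi,S)=\max\{k_C: b_C=1\},\qquad h(\Phi,S)=\max_C k_C/b_C . \]
Thus $c_\Phi\leq h$. If $\Phi$ is reduced, $k_C$ is the graph distance from $C$ to the root, and $d=h$.

A minimal model of $M$ retains one component $C$ of multiplicity one from each fiber, and on it $S$ has square $S^2+\sum k_C$. Any two minimal models are joined by elementary transformations through minimal models of $M$. An elementary transformation lowers the square of a section by $1$ if its center lies on the section, and raises it by $1$ otherwise. On a minimal model, distinct sections satisfy
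\begin{equation}\label{two} S_1^2+S_2^2=2S_1\cdot S_2\geq0 . \end{equation}

We shall use the following results.
\begin{description}
\item{(B1)} Every blow-up of a non-minimal scalar-flat K\"ahler surface admits a scalar-flat K\"ahler metric \cite{KP,KLP}.
\item{(B2)} So does every blow-up of a minimal ruled surface whose sections all have positive square. This follows from the Narasimhan--Seshadri theorem and \cite{AP}.
\end{description}

\subsection{K\"ahler Classes}

\begin{lemma}\label{multi} If $D$ is reduced, $D\cdot F\geq2$, and $P$ is nef, then $(K+D)\cdot P\geq\frac12F\cdot P$.
\end{lemma}
\begin{proof} We may assume that $D$ is horizontal, of degree $e\geq2$. Pull back by a connected unramified double cover of $\Sigma$, of genus $g'\geq3$. Upstairs, adjunction and Hurwitz's formula give $(K+D)\cdot D\geq e(2g'-2)$. By Riemann--Roch,
\[ h^0(K+D)\geq(e-1)(g'-1)>e-1=h^0\big((K+D)|_F\big). \]
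So $K+D-F$ is effective upstairs. Its image is an effective divisor in the class $2(K+D)-F$.
\end{proof}

\begin{lemma}\label{ample} A normalized class with $\gamma\geq0$ which is positive on all sections is K\"ahler.
\end{lemma}
\begin{proof} For $t\geq0$, the class $\beta_t=\beta+tF$ has positive square by (\ref{quad}), and it is K\"ahler for large $t$. If $\beta$ is not K\"ahler, Nakai's criterion gives $t\geq0$ and a curve $C$ with $\beta_t$ nef and $\beta_t\cdot C=0$. Then $C\cdot F\geq2$ and $(K+C)\cdot\beta_t=-\gamma-2t\leq0$, contrary to Lemma \ref{multi}.
\end{proof}

\subsection{Paths of Divisors and K-Stability}\label{paths}

\begin{defn} A {\em path} is a finite sum $N_\la=\sum n_C(\la)C$, $0\leq\la\leq T$, whose coefficients are continuous, convex, non-negative, and zero at $\la=0$. Let $D_\la$ be its reduced support, and put
\[ P_\la=\beta-N_\la,\qquad f=D\cdot P-K\cdot N=(K+D)\cdot P+\gamma . \]
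The path is {\em nef} if every $P_\la$ is nef. It is {\em fibered} if $D_T\cdot F\leq1$ and every $P_\la$ is non-negative on vertical curves.
\end{defn}

Integrals without limits are over $[0,T]$. We also allow nef paths on a blow-up $Y$ of $M$. In that case $\beta$ and $K$ are pulled back from $M$, and
\[ f=\mathcal D\cdot P-K\cdot N,\qquad \mathcal D=\sum_{C\subset D}A(C)C, \]
where $A$ is the log discrepancy over $M$. The paths $N_\la=\la C$ correspond to the slope tests of Ross and Thomas \cite{RT}.

The next result restates the divisorial stability theory of Boucksom and Jonsson for surfaces; compare \cite{DL,MW}.

\begin{propn}\label{ytd} Let $\beta$ be a rational K\"ahler class, and consider the inequality
\begin{equation}\label{unif} \int f\geq\delta\int\beta\cdot N . \end{equation}
\begin{description}
\item{\rm(a)} Suppose that $\beta$ contains a metric of positive scalar curvature, or that it contains a scalar-flat metric and $M$ has no non-zero holomorphic vector field. Then (\ref{unif}) holds, with one $\delta$, for all nef paths on $M$.
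\item{\rm(b)} If $\gamma=0$ and (\ref{unif}) holds, with one $\delta$, for all nef paths on all blow-ups of $M$, then $\beta$ contains a scalar-flat metric.
\end{description}
\end{propn}
\begin{proof} We recall what is needed from \cite{BJ1,BJ2}. Let $v_i=a_i\operatorname{ord}_{C_i}$, with rational $a_i\geq0$, be finitely many distinct divisorial valuations, realized on $Y$. The trivial valuation is allowed. For numbers $t_i\geq0$ put
\[ B_\la=\sum_C\ \max_{C_i=C,\ a_i>0}\frac{(\la-t_i)_+}{a_i}\ C . \]
Let $T$ be the time at which $\beta-B_\la$ ceases to be big, or the $t_i$ of the trivial valuation if that is smaller. With $V=\beta^2$, the filtration $\min_i(v_i+t_i)$ has energy
\[ E(t)=V^{-1}\int\operatorname{vol}(\beta-B_\la). \]
A probability measure $\nu$ with masses $\nu_i$ at the $v_i$ has energy and entropy
\[ \|\nu\|=\max_t\Big(E(t)-\sum\nu_it_i\Big),\qquad \Ent(\nu)=\sum\nu_ia_iA(C_i)\geq\delta\|\nu\| . \]
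The energy is differentiable in $\beta$, and one sets $\mathcal M(\nu)=\Ent(\nu)+\nabla_K\|\nu\|$. If $\mathcal M\geq\delta\|\cdot\|$, then $\beta$ contains a metric of constant scalar curvature \cite{BJ2,Li,CC}. If the filtration defines an ample test configuration, its non-Archimedean Mabuchi invariant is $\mathcal M(\nu)$ with $\nu_i=\partial E/\partial t_i$, and its $J$-invariant is $J=T-E(t)$.

Let $P_\la$ be the positive part of the Zariski decomposition of $\beta-B_\la$. Adding the negative part to $B_\la$ gives a nef path $N$. The volume is $P^2$, its differential is $2P$, and the added curves are orthogonal to $P$. At a maximizing $t$, the equations $\nu_i=\partial E/\partial t_i$ therefore give
\[ \Ent(\nu)=\frac2V\int\mathcal D\cdot P . \]
Moreover $\nabla_K\|\nu\|=\nabla_KE(t)$. With $\bar\sigma=2\gamma/V$, this yields
\begin{equation}\label{mab} \mathcal M+\bar\sigma J=\frac2V\int f,\qquad J=\frac1V\int(V-P^2)\geq\frac1V\int\beta\cdot N . \end{equation}

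For (b), note that $K\cdot N$ is at most a constant times $\beta\cdot N$. Hence (\ref{unif}) implies $\int f\geq\delta\int\mathcal D\cdot P$, and so $\mathcal M\geq\delta\|\cdot\|$.

For (a), multiply $N$ by $1-\eps$ and approximate it by rational piecewise linear paths. We may thus assume that all $P_\la$ are ample and that the path comes from an ample test configuration. In the scalar-flat case, $\mathcal M\geq\delta J$ by \cite{BDL,BHJ}.

In the other case we argue in the spirit of \cite{Do}. Let $\sigma>0$ be the scalar curvature of $\omega\in\beta$, scaled to have mean $\bar\sigma$. Let $\varphi_t$ be the weak geodesic from $0$ to a K\"ahler potential $\varphi$ with $\sup\varphi=0$. Then $\dot\varphi_0\leq0$, and its mean is the Monge--Amp\`ere energy $E(\varphi)$. By \cite{BB}, the K-energy of $\varphi$ is at least
\[ V^{-1}\int_M(\bar\sigma-\sigma)\dot\varphi_0\,\omega^2\geq(\min\sigma-\bar\sigma)(-E(\varphi)). \]
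Taking slopes \cite{BHJ} gives $\mathcal M+\bar\sigma J\geq(\min\sigma)J$. Now apply (\ref{mab}).
\end{proof}

\section{Singular Fibers}\label{fibers}
\subsection{The Weight of a Fiber}

Let $\beta$ be normalized. Write a fibered path as $N=sS+\sum N_\Phi$, where $S$ is a section and $0\leq s\leq1$. Let $\chi$ be the indicator function of $\{s>0\}$, and put $L=\int\chi$.

For a fiber $\Phi$, let $n$ be the coefficient of its root and $\rho$ the indicator function of $\{n>0\}$. Write $c=c_\Phi$, and set
\[ v=D_\Phi\cdot(\beta-N_\Phi)-K\cdot N_\Phi,\qquad \ell=v+\chi\,(c/2-n)-s\rho . \]
Note that $N_\Phi$ is itself a fibered path, and that $v$ is its function $f$. Adjunction and (\ref{area}) give
\begin{equation}\label{split} f=\chi\Big[\frac{\gamma+S^2}{2}+(g-1)(1-2s)\Big]+\sum_\Phi\ell_\Phi . \end{equation}

Put $H=(D_\Phi+\Delta_\Phi)\cdot P$. Then $H\geq0$, and $H\geq F\cdot P=1-s$ when $\rho=1$. By (\ref{K}), $v=H+s\rho+2n-c$. Hence
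\begin{equation}\label{ell} \ell=H+n-\frac c2=\frac12(v+H-s\rho)\qquad\text{when }s>0 . \end{equation}
These quantities, and the conditions $P\cdot C\geq0$ for $C\subset\Phi$, involve only the rooted dual graph, the areas $\beta\cdot C$, and the pair $(s,N_\Phi)$. When studying one fiber, we may therefore suppose that all others are smooth and absent from the path.

\begin{defn} The class $\beta$ is {\em stable on} $\Phi$ if, for some $\delta$, every fibered path supported in $\Phi$ satisfies $\int v\geq\delta\int\min(1,\beta\cdot N_\Phi)$. A fibered path is {\em full} if $T\geq1$ and $s=(\la-T+1)_+$. Put
\[ w(\Phi,S,\beta)=\inf_{\text{\rm full paths}}2\int\ell,\qquad W(\Phi,S)=\sup_\beta w(\Phi,S,\beta), \]
where the supremum is over rational areas which are stable on $\Phi$.
\end{defn}

Stability does not depend on the root. The existence of stable areas will follow from the proof of Lemma \ref{lower}.

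\begin{lemma}\label{pos} If $\Phi$ is reducible and $\beta$ is stable on $\Phi$, then $w>0$ for every choice of root.
\end{lemma}
\begin{proof} Take a full path. Let $\la_0=T-1+u$ be the last time in $[T-1,T]$ at which $n=0$, with $u=0$ if there is none. Then $\ell=v$ before $T-1$, and $\ell=v+c/2$ on $(T-1,\la_0)$. Stability gives $\int_0^{\la_0}v\geq0$. Also $c>0$, since $\Phi$ is reducible.

If $c<1$, use $\ell\geq1-s-c/2$ after $\la_0$. This gives
\[ 2\int\ell\geq cu+(1-u)^2-c(1-u)=cu^2+(1-c)(1-u)^2\geq c(1-c). \]
If $c\geq1$, use instead $2\ell\geq v+1-2s$ after $\la_0$. This gives
\[ 2\int\ell\geq\int v+cu-u(1-u)\geq\delta\int\min(1,\beta\cdot N_\Phi). \]
The last integral is bounded away from zero, because $P\cdot C_0\geq0$ forces $n|C_0^2|\geq s-\beta\cdot C_0$, and $\beta\cdot C_0<1$.
\end{proof}

\subsection{Monotonicity}

All our comparisons rest on one observation. For a negative definite set $\Gamma$ of curves, let $E^*$ denote the projection of a class $E$ onto $\Gamma^\perp$.

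\begin{lemma}\label{proj} Let $D$ be reduced, with horizontal part $S$ either a section or zero. Let $E$ be a curve which is neither in $\Gamma$ nor a vertical component of $D$. Successively contract $(-1)$-curves of $\Gamma$ until none remain, and use bars on the resulting surface. Then
\[ (K'+D)\cdot E^*\geq(\bar K'+\bar S)\cdot\bar E . \]
\end{lemma}
\begin{proof} The divisor $E^*-E$ is effective and supported on $\Gamma$. So the vertical components of $D$ meet $E^*$ non-negatively, and may be discarded. Now $E^*$ is the pull-back of $\bar E+\bar Z$, with $\bar Z\geq0$ supported on $\bar\Gamma$. It remains to see that $(\bar K'+\bar S)\cdot C\geq0$ for $C\in\bar\Gamma$. For vertical $C$ this holds because $C^2\leq-2$. For $C=\bar S$ the number is zero. For other horizontal $C$, Hurwitz's formula gives $\bar K'\cdot C\geq-C^2>0$.
\end{proof}

If $B\cdot F>0$, there is a least effective vertical divisor $Z$ such that $B-Z$ is non-negative on vertical curves. This is the Zariski decomposition relative to $\Sigma$. The support $\Gamma$ of $Z$ is negative definite and orthogonal to $B-Z$. The class $B-Z$ is piecewise linear in $B$, with derivative $E^*$ in the direction $E$.

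Given a path with horizontal part $sS$, $s\leq1$, apply this to $B=\beta-N_\la$ for $\la<T$. We call $N+Z$, extended continuously to $T$, the \emph{completion} of $N$. It is a fibered path. Its convexity follows from the minimality of $Z$, since lowering the coefficient of $S$ preserves non-negativity on vertical curves.

\begin{lemma}\label{full} Every fibered path with $L>0$ satisfies $2\int\ell\geq wL$. In particular $w\leq c$ and $W\leq h$.
\end{lemma}
\begin{proof} Rescale $\la$ so that $L=1$. By convexity, $s\leq(\la-T+1)_+$. Increase $s$ to this bound, and complete. For fixed $\la>T-1$ we have, throughout this process,
\[ \ell=(K+D)\cdot P-(K+S)\cdot(\beta-sS)+c/2 . \]
Here $D$ may be held fixed, since any new components are orthogonal to $P$. The derivative in $s$ is $-(K'+D)\cdot S^*$, which is non-positive by Lemma \ref{proj}. This proves the first claim. For the second, take $N_\Phi=0$ and $s$ small, so that $\ell=\chi c/2$.
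\end{proof}

Two cases can be read off at once. On a smooth fiber, $c=0$ and $\ell\geq n$, so $w=0$. On a fiber with two components, $-K\cdot N_\Phi$ is the sum of the two coefficients. Hence $v\geq\beta\cdot N_\Phi$ and $\ell\geq\chi c/2$. All areas are then stable, and
\begin{equation}\label{simple} w=c=\text{the area of the non-root component},\qquad W=1 . \end{equation}

\begin{propn}\label{descent} Let $\pi:\tilde M\to M$ blow up any point of $\Phi$. Let $\tilde S$ be the proper transform of $S$, and $\tilde\Phi=\pi^*\Phi$. Then
\[ \tilde S^2+W(\tilde\Phi,\tilde S)\leq S^2+W(\Phi,S)+1 . \]
\end{propn}
\begin{proof} Let $\alpha=\pi^*\beta-\eps E$ be rational, normalized and stable on $\tilde\Phi$. Then $\beta$ is normalized and $0<\eps<1$. Given a fibered path $N$ for $\beta$, let $N'$ and $D'$ be the proper transforms of $N$ and $D$. Let $\tilde N$ be the completion of $N'$ for $\alpha$. We claim that $\tilde f\leq f$.

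Fix $\la<T$. For $0\leq t\leq\eps$, put $\alpha_t=\pi^*\beta-tE$, and let $Q_t=\alpha_t-N'-Z_t$ be the relative positive part of $\alpha_t-N'$. Then $Q_0=\pi^*P$. So the function
\[ (K_{\tilde M}+D')\cdot Q_t-K_{\tilde M}\cdot\alpha_t \]
equals $f$ at $t=0$ and $\tilde f$ at $t=\eps$. Its derivative is $-(K_{\tilde M}+D')\cdot E^*-1$, where $\Gamma$ is the support of $Z_t$.

If $E\in\Gamma$, then $E^*=0$. Otherwise $\bar E$ is a $(-1)$-curve or a whole fiber. Lemma \ref{proj} then shows that the derivative is non-positive, unless $\bar E$ is a whole fiber and $s=0$. In that event $N'+Z_t$ would be a non-zero effective divisor supported on $\Gamma$, with $(N'+Z_t)\cdot C=\alpha_t\cdot C\geq0$ for all $C\in\Gamma$. This contradicts negative definiteness, and the claim follows.

Since $\tilde N\geq N'$, the claim for vertical paths shows that $\beta$ is stable on $\Phi$. For full paths, the claim and (\ref{split}) give
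\[ \tilde S^2+w(\tilde\Phi,\tilde S,\alpha)\leq S^2+w(\Phi,S,\beta)+\eps.\qedhere \]
\end{proof}

\subsection{An Example}

Blow up a point of a smooth fiber $C_0$, away from $S$, creating $C_1$. Blow up $C_0\cap C_1$, creating $G_2$. For $3\leq j\leq r$, blow up a general point of $G_{j-1}$, creating $G_j$. Call the resulting fiber $\Phi_r$.

The curve $G_j$ has $b=2$ and $k=j$, so $d=1$ and $h=r/2$. All components are $(-2)$-curves except for the $(-1)$-curve $G_r$. Thus, for a divisor $Z$ supported in $\Phi_r$, the number $-K\cdot Z$ is the coefficient of $G_r$. The weight of this fiber is far from both $d$ and $h$ when $r$ is large.

\begin{propn}\label{example} For $r\geq4$, one has $\sqrt r/200\leq W(\Phi_r,S)\leq10\sqrt r$.
\end{propn}
\begin{proof} For the upper bound, let $\beta$ be arbitrary. Let $U$ be the divisor in $\Phi_r$ with root coefficient $n_0=c/2+1$ and $U\cdot C=\beta\cdot C$ for $C\neq C_0$. Negative definiteness gives $U\leq n_0\Phi_r$. By (\ref{K}), $K\cdot U=-2$, so $G_r$ has coefficient $2$. The inequalities $U\cdot G_j>0$ show that the coefficients increase from $G_r$ to $G_2$. Finally, $U\cdot C_1\leq1$ shows that $C_1$ has positive coefficient. Hence $U\geq0$.

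Take $T=\sqrt r+1$ and the full path with
\[ N_\Phi=\frac{\la}{\sqrt r}\,U\quad(\la\leq\sqrt r),\qquad N_\Phi=U+\frac{n_0s}{\sqrt r}\,\Phi_r\quad(\la\geq\sqrt r). \]
On the first interval $\ell=v\leq3$. On the second $H=1-s$, so $\ell=2-s+n_0s/\sqrt r$. As $c\leq r/2$, we obtain $\int\ell\leq5\sqrt r$.

For the lower bound, choose rational areas with $\beta\cdot G_r\geq0.49$, so that $c\geq0.49\,r$. Write $B=\beta-N_\Phi$, and let $y$ be the coefficient of $G_r$ in $N_\Phi$. Then
\[ v=D_\Phi\cdot B+y,\qquad\Delta_\Phi\cdot B=c-2n+y . \]
Since $N_\Phi\cdot B\geq N_\Phi\cdot\beta$, dividing by the largest coefficient of $N_\Phi$ gives $v\geq\min_C\beta\cdot C$ whenever $N_\Phi\neq0$. So $\beta$ is stable. Also $H\geq\max(0,c-2n)$, so $\ell\geq|n-c/2|$ when $s>0$.

We claim that $n\geq c/8$ implies $v\geq1/20$. If not, then $rB\cdot G_r\leq3c/4+1/20$, so $G_r$ contributes at most $0.8$ to $B\cdot\Phi_r=1$. The other components outside $D_\Phi$ contribute at most $0.02$. Hence $D_\Phi\cdot B\geq0.09$, a contradiction.

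Now take a full path. There are three cases.
\begin{itemize}
\item If $n(T-\frac12)\leq c/4$, then $\int\ell\geq c/8$.
\item If $n$ reaches $c/8$ before time $T-1-\sqrt c$, then $\int\ell\geq\sqrt c/20$.
\item Otherwise $n$ rises from $c/8$ to $c/4$ in time at most $2\sqrt c$. By convexity, its slope on $[T-\frac12,T]$ is at least $\sqrt c/16$. Hence $\int\ell\geq\sqrt c/256$.
\end{itemize}
Thus $w\geq\sqrt c/128\geq\sqrt r/200$.
\end{proof}

\section{Ruled Surfaces}
\subsection{Scalar-Flat Classes}\label{classes}

For a rational normalized class $\beta$ with $\gamma\geq0$, consider the condition
\[ (*)\qquad\begin{array}{l}\beta\text{ is stable on every fiber, and}\\[2pt] \gamma+S^2+\sum_\Phi w(\Phi,S,\beta)>0\text{ for every section }S.\end{array} \]
The last expression then has a positive minimum, since $S^2$ is an integer and there are finitely many choices of roots. By (\ref{area}) and Lemmas \ref{ample} and \ref{full}, condition $(*)$ implies that $\beta$ is K\"ahler.

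\begin{thm}\label{crit} Under either hypothesis of Proposition \ref{ytd}(a), a rational normalized class satisfies $(*)$. Conversely, if $(*)$ holds and $\gamma=0$, then $\beta$ contains a scalar-flat K\"ahler metric.
\end{thm}
\begin{proof} \emph{Necessity.} We must pass from nef paths to fibered ones. Take a fibered path and fix $\la<T$, so that $P\cdot F>0$. The class $P+tF$ is nef and big for large $t$. For as long as it is big, let $Q_t$ be the positive part of its ordinary Zariski decomposition. This is piecewise linear in $t$, with derivative $F^*$. Lemma \ref{proj}, applied to a general fiber, gives $(K'+D)\cdot F^*\geq(K'+D)\cdot F$. Integrating downwards from large $t$, we get
\begin{equation}\label{down} (K'+D)\cdot Q_t\leq(K'+D)\cdot(P+tF)\leq(K'+D)\cdot P\qquad(t\geq0). \end{equation}

If $P$ is big, then $F\cdot Q_0\leq F\cdot P$, so (\ref{down}) gives $(K+D)\cdot Q_0\leq(K+D)\cdot P$. Adding the negative part to $N$ thus gives a nef path, without increasing $f$.

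If $P$ is not big, let $Q$ be the limit of $Q_t$ at the bigness threshold. It is nef, $Q^2=0$, and it is orthogonal to the limiting negative part. If $Q\cdot F>0$, then $K'\cdot Q\geq0$ by (\ref{quad}). Otherwise $Q$ is a multiple of $F$. A positive multiple would force the negative part to be vertical, and hence $Q\cdot F=P\cdot F>0$; so $Q=0$. In both cases (\ref{down}) gives $(K'+D)\cdot P\geq0$, whence $f\geq2(1-s)$.

So, if $P_\la$ ceases to be big at $\la_*$ (with $\la_*=T$ if it never does),
\[ \int f\geq\delta\int_0^{\la_*}\beta\cdot N+2\int_{\la_*}^T(1-s). \]
For vertical paths this gives stability. For full paths with a given section $S$, the interval $\frac14\leq s\leq\frac12$ gives a uniform positive lower bound for $\int f$. Full paths in the different reducible fibers may be chosen independently, after extending them by zero to the left. Now $(*)$ follows from (\ref{split}).

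\emph{Sufficiency.} First take a fibered path. Convexity gives $\int\chi(1-2s)\geq0$. So (\ref{split}), Lemma \ref{full} and $(*)$ give $\int f\geq\delta L$. On each reducible fiber, (\ref{ell}) and stability give $2\int\ell\geq\int v-L$. On smooth fibers, $\ell\geq\beta\cdot N_\Phi$. Hence we also have
\[ \int f\geq\delta\sum_\Phi\int\min(1,\beta\cdot N_\Phi)-\text{const}\cdot L . \]
Together, the two estimates yield
\begin{equation}\label{fib} \int f\geq\delta\int\min(1,\beta\cdot N). \end{equation}

Now take a nef path on a blow-up $p:Y\to M$. Note that $\beta\cdot N\leq\beta^2$. An exceptional curve $C\not\subset D$ has $0\leq P\cdot C=-N\cdot C\leq0$. Therefore $f=(K_Y+D)\cdot P$.

Let $\la_2$ be the last time at which $D\cdot F\leq1$. Until then $p_*D$ has simple normal crossings, so $A(C)\geq\operatorname{ord}_C(p_*D)$ for every $C$. It follows that $f$ is at least the corresponding function of the fibered path $p_*N$. Thus (\ref{fib}) gives (\ref{unif}) on $[0,\la_2]$.

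After $\la_2$, Lemma \ref{multi} gives $f\geq(1-s)/2$, where now $s=N\cdot F$. This function is convex and at most $1$. It remains to bound $T-\la_2$ by a multiple of $\int f$.

If $s(\la_2)\leq\frac12$, then $\int_{\la_2}^Tf\geq(T-\la_2)/8$. Otherwise, let $s(\la')=\frac14$. Convexity gives $T-\la_2\leq2(\la_2-\la')$. On $[\la',\la_2]$ we have $\beta\cdot N\geq\delta$, because $\beta$ minus a small multiple of $F$ is nef. So the bound holds in this case too. This proves (\ref{unif}), and Proposition \ref{ytd}(b) applies.
\end{proof}

\subsection{Scalar-Flat Surfaces}\label{classif}

\begin{propn}\label{nec} If $M$ is non-minimal and scalar-flat K\"ahler, then $\mu(M)>0$.
\end{propn}
\begin{proof} Let $S$ be a section. Blow up a point of $S$ in a smooth fiber, and then two general points of the exceptional curve. The resulting surface $X$ is scalar-flat K\"ahler by (B1). The square of $S$ has dropped by $1$. The new fiber consists of its root and three reduced components meeting the root, so it has $h=1$.

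The automorphism algebra of $X$ is vertical, and it is reductive by the Matsushima--Lichnerowicz theorem. If it were non-zero, there would be a non-trivial vertical $\mathbb C^\times$-action. This would fix three points of the new root, and hence all of it. Since it preserves a base coordinate, it would also act trivially on the normal bundle of the root, and so be trivial. Thus $X$ has no non-zero holomorphic vector field.

The classes of constant scalar curvature metrics on $X$ therefore form an open set \cite{LSi}, so some rational class is scalar-flat. Theorem \ref{crit} gives $0<(S^2-1)+\sum_\Phi W(\Phi,S)+1=\mu(S)$.
\end{proof}

\begin{lemma}\label{lower} For every rooted fiber, $d\leq W\leq h$.
\end{lemma}
\begin{proof} Only the first inequality, for a reducible fiber, remains. Let $C$ have $b_C=1$ and $k_C=d$. A non-split extension of a line bundle of degree one by $\mathcal O$ is stable. Its projectivization has a section $S$ of square $1$, and satisfies (B2).

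Blow it up so as to reproduce the given rooted graph in $j$ different fibers, with the original fiber playing the part of $C$. Afterwards $S^2=1-jd$. Proposition \ref{nec} gives $1-jd+jW>0$. Let $j\to\infty$.
\end{proof}

\begin{thm}\label{class} A non-minimal ruled surface $M$ admits a scalar-flat K\"ahler metric iff $\mu(M)>0$.
\end{thm}
\begin{proof} Assume $\mu(M)>0$. Suppose first that some section $S_0$ has non-positive square on every minimal model. Choose stable rational areas with $S_0^2+\sum w(\Phi,S_0,\beta)>0$, and take $\gamma=0$. Any other section $S$ has $S^2\geq0$, by (\ref{two}) on $M_S$. Since some fiber is reducible, Lemma \ref{pos} gives $(*)$, and Theorem \ref{crit} applies.

Suppose next that every section has positive square on some minimal model. By (B2), we may assume that every minimal model also has a section of non-positive square. Following elementary transformations, we find a model with a section of square $1$. By (\ref{two}), it also has a section $S_1$ of square $-1$. Following $S_1$ in turn, we find consecutive models $M_-,M_0,M_+$ on which it has squares $-1,0,1$.

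As before, $M_+$ has a section $S_2$ of square $-1$. By (\ref{two}), $S_1$ and $S_2$ are disjoint sections of square zero on $M_0$. The transformations from $M_0$ to $M_-$ and $M_+$ are centered on $S_1$ and $S_2$ respectively, and $M$ dominates the blow-up of $M_0$ at these two points.

That surface is obtained from some $\mathbb P(\mathcal L\oplus\mathcal O)$, with $\deg\mathcal L=1$, by two blow-ups along the zero section. It is scalar-flat K\"ahler by the explicit construction in \cite[\S3]{LS}, which applies whenever $\deg\mathcal L$ lies strictly between zero and the number of blow-ups. Now use (B1).
\end{proof}

For instance, insert the fiber $\Phi_r$ into a minimal surface with a section of square $-e$, where $1\leq e<\sqrt r/200$. All other sections then have non-negative square, so the result is scalar-flat K\"ahler. Yet each of its minimal models has a section of square at most $1-e$. Stability of the minimal models alone therefore does not determine the answer.

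\subsection{Positive Scalar Curvature}\label{psc}

\begin{thm}\label{inf} The infimum of $\gamma$ over normalized classes containing a K\"ahler metric of positive scalar curvature is $\max(0,-\mu(M))$.
\end{thm}
\begin{proof} These classes form an open set on which $\gamma>0$. For the rational ones, Theorem \ref{crit} gives $\gamma>-\mu(M)$. This proves one inequality.

For the other, recall that positive scalar curvature persists under blowing up, in classes arbitrarily close to the pull-back \cite{Br,ShW}. If some minimal model has no negative section, it therefore suffices to show that the infimum for that model is zero, and we replace $M$ by it. Otherwise (\ref{two}) shows that adjacent minimal models have the same negative section. Hence all of them do, and every other section of $M$ has non-negative square. In either case, for each rational $\gamma>\max(0,-\mu(M))$, Lemma \ref{pos} lets us choose a class $\beta$ satisfying $(*)$.

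Take $m$ large, and put $\eps=\gamma/m$. Choose $m$ general points whose mutual distances are at least a constant times $m^{-1/4}$. They lie in distinct smooth fibers and on no negative section. Sections with $S^2\leq\gamma$ form a bounded family, so each contains at most $k_0$ of the points, with $k_0$ independent of $m$.

On the blow-up $X$, the class $\alpha=\beta-\eps\sum E_i$ satisfies $K_X\cdot\alpha=0$. For a section through $k$ of the points, (\ref{simple}) shows that the expression in $(*)$ for $\alpha$ is that for $\beta$, diminished by $2k\eps$. For large $m$ this is positive: either $k=0$, or $S^2>\gamma$, or $S^2\geq0$ and $k\leq k_0$. Thus $\alpha$ contains a scalar-flat metric $\omega_0$.

We remove the exceptional curves by the K\"ahler--Ricci flow $\dot\omega=-\operatorname{Ric}\omega$, with conventions such that $\operatorname{Ric}\omega=-dd^c\log\omega^2$ represents $c_1$. Fix a K\"ahler form $\theta_0\in\beta$ and a volume form $\Omega$ on $M$. For large $m$, the forms $\theta_t=\theta_0+t\,dd^c\log\Omega$ exceed $\theta_0/2$ for $0\leq t\leq3\eps$.

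Let $M^\circ$ be the complement of the points. Cutting off logarithms at a scale comparable to $m^{-1/4}$ gives a smooth function $\psi\leq0$ on $M^\circ$, equal to $\log|z|^2+\text{const}$ near each point, with $dd^c\psi\geq-\text{const}\cdot m^{1/2}\theta_0$. Hence $\theta_t+2\eps\,dd^c\psi\geq\theta_0/4$ for large $m$.

By Song and Weinkove \cite{SW}, the flow from $\omega_0$ exists on $X$ for $t<\eps$, contracts the $E_i$ at $t=\eps$, and continues on $M$ for $\eps<t\leq3\eps$. It is smooth on $M^\circ$ throughout, and its potentials are bounded on either side of the contraction. Thus, on $M^\circ\times[0,3\eps]$,
\[ \omega_t=\theta_t+dd^c\varphi_t,\qquad\dot\varphi=\log(\omega_t^2/\Omega),\qquad\varphi_t=(\eps-t)_+\psi+O(1). \]
The scalar curvature is a positive multiple of $-\ddot\varphi$. It is non-negative for $t<\eps$, by the maximum principle.

To carry this through the contraction we compare with time translates, as in \cite{GLZ}. For $0<a<\eps/2$ and $a\leq t\leq3\eps-a$, put $u_t=(\varphi_{t+a}+\varphi_{t-a})/2$. Then $u_a\leq\varphi_a$. Also $u-\varphi$ is bounded above, because $(\eps-t)_+$ is convex. By concavity of $\log\det$, there is a constant $\Lambda$ such that, for $0<\eta<1$,
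\[ u^\eta=(1-\eta)u+\eta(2\eps\psi-\Lambda t) \]
is a subsolution of the equation for $\varphi$, with $u^\eta_a\leq\varphi_a$. Moreover $u^\eta-\varphi\to-\infty$ at the punctures, uniformly in $t$. The maximum principle gives $u^\eta\leq\varphi$, and so $u\leq\varphi$.

Letting $a\to0$, we find $\ddot\varphi\leq0$ for $t>\eps$ too. The total scalar curvature there is positive, so the strong maximum principle shows that $\omega_{2\eps}$ has positive scalar curvature on $M$. Its class $\beta+2\eps K$ tends to $\beta$ as $m\to\infty$.
\end{proof}

\subsection{The Number of Points}\label{count}

\begin{cor} The Main Theorem holds.
\end{cor}
\begin{proof} Parts (i) and (iii) are Theorems \ref{class} and \ref{inf}.

(ii) By Proposition \ref{descent}, any $m$-fold blow-up $X$ has $\mu(X)\leq\mu(M)+m$. So $m>-\mu(M)$ is necessary.

Conversely, choose the points in distinct smooth fibers. By (\ref{simple}), the proper transform of a section through $k$ of them has
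\[ \mu(\tilde S)=\mu(S)+m-k . \]
If $m>-\mu(M)$, it is therefore enough that the points avoid all sections with $\mu(S)\leq0$. By Lemma \ref{lower}, these sections have non-positive square on every minimal model. A minimal model other than $\Sigma\times\CP_1$ has at most two such sections, since they are disjoint by (\ref{two}). And $M$ has such a model unless it is itself the product. For the product, take $m\geq2$ points which do not all lie on one constant section.

(iv) A blow-up creating a curve of multiplicity $b$ increases $\max k_C/b_C$ by at most $1/b$, and curves of multiplicity one have $k_C\leq d$. Hence $\sum_\Phi(h-d)\leq|\tau|/2$, and this sum vanishes if the fibers are reduced. Apply (\ref{area}) to a normalized K\"ahler class with $\gamma=0$. For every section,
\[ 0<2g-2+S^2+\sum_\Phi h\leq2g-2+\mu(S)+\sum_\Phi(h-d). \]
Both bounds now follow from (ii).

For their optimality, first take $M=\mathbb P(\mathcal L\oplus\mathcal O)$ with $\deg\mathcal L=2g-3$. It has a K\"ahler class with $\gamma=0$, by (\ref{area}) and Lemma \ref{ample}. Since $\mu(M)=3-2g$, it needs $2g-2$ points.

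Next insert $\Phi_r$ into a minimal surface with a section $S$ of square $-\lfloor r/2\rfloor$, so that $|\tau|=r$. All other sections have non-negative square. Choose areas with $c>r/2-1$, and take $\gamma=0$. This class is K\"ahler, again by (\ref{area}) and Lemma \ref{ample}. By Proposition \ref{example}, more than $\lfloor r/2\rfloor-10\sqrt r$ points are needed. So the coefficient $1/2$ cannot be lowered, and there is no bound in terms of $\pi_1(M)$ alone.
\end{proof}

Two questions are not settled here. The weight of a general non-reduced fiber is given by a variational problem on its dual graph, and we have no closed formula for it. Also, our argument covers every surface in the theorem of LeBrun and Singer, but not the surfaces of genus $0$ and $1$ treated in \cite{KLP}. There Lemma \ref{multi} fails, and an exact count must take multisections into account.

\end{document}
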